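\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,upgreek}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\deq}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sn}[1]{\lVert #1\rVert_\star}
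\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Adiabatic Thermodynamic Integration:\\
A Superpolynomial Quantum Speedup for\\ Log-Concave Normalizing Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a quantum algorithm, \emph{adiabatic thermodynamic integration}, for estimating the normalizing constant of a strongly log-concave density on $\R^d$. For every $\delta>0$, it reaches relative error $\eps$ with $O_\delta((d/\eps)^\delta/\eps)$ first-order queries, provided that the potential is contractive and has enough bounded derivatives in a suitable norm. This covers Laplace integrals whose large parameter is as small as the dimension, and smooth strongly convex lattice fields. On the same class, classical algorithms need $\Omega_\delta((d/\eps^2)^{1-\delta})$ queries, even if each query returns all derivatives. For Gaussians with condition number $\kappa$, we compute the log-determinant to additive error $\eps$ with $O(\sqrt\kappa\,\eps^{-1}\log^3(\kappa d/\eps))$ matrix--vector queries, against $\Omega(d)$ classically. The same method prepares a coherent sample with $O_\delta((d/\eps)^\delta)$ queries.
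\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi\propto\exp(-V)$ be a density on $\R^d$, where $V$ is smooth and strongly convex with minimum $V(0)=0$. We ask how many evaluations of $V$ and $\nabla V$ are needed to estimate
\[
 Z\deq\int_{\R^d}e^{-V(x)}\,\dd x
\]
to relative error $\eps\in(0,1/2]$, with probability at least $2/3$.

Sampling from $\pi$ has recently become almost dimension-free. At constant condition number and accuracy, smoothed Picard Hamiltonian Monte Carlo uses $\widetilde O(d^{1/6})$ queries~\cite{CCLZ26}, and a later algorithm uses $d^{o(1)}$~\cite{Ope26}. Classical integration cannot follow, because it requires $d^{1-o(1)}$ queries~\cite{GLL20}. Known quantum methods also stop at a power of $d$. They speed up Monte Carlo averages quadratically, and the usual estimator of $\log Z$ has standard deviation of order $\sqrt d$. So they would call even a perfect sampler about $\sqrt d/\eps$ times.

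We show that quantum algorithms can remove the power of $d$ altogether on the following class.

\begin{definition}[Regular potentials]\label{def:regular}
Let $K\ge2$ and $k\ge1$. Let $V\in C^\infty(\R^d)$ have bounded derivatives of each order at least two, with $V(0)=0$ and $\nabla V(0)=0$. We call $V$ \emph{$(K,k)$-regular} if there is a norm $\sn\cdot$ on $\R^d$ such that, for all $x,v,v_1,\dots,v_k\in\R^d$,
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item\label{R1} $\norm x\le K\sqrt d\,\sn x$, and $\E\sn G\le K$ for $G\sim\mathsf N(0,I)$;
\item\label{R2} $\sn{D^j\nabla V(x)[v_1,\dots,v_j]}\le K\,\sn{v_1}\cdots\sn{v_j}$ for $1\le j\le k$;
\item\label{R3} $\sn{e^{-t\nabla^2V(x)}v}\le e^{-t/K}\,\sn v$ for $t\ge0$.
\end{enumerate}
\end{definition}

The algorithm is given $K$ but not the norm. For $\sn x=\norm x/\sqrt d$ and $k=1$, the three conditions say exactly that $K^{-1}I\preceq\nabla^2V\preceq KI$. The following families are regular with $K=O(\sqrt{\log d})$, in any orthonormal basis; Appendix~\ref{app:examples} gives the precise statements.
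\begin{itemize}
\item Laplace integrals $\int e^{-nv}$ with $n\ge d$, where $v$ is strongly convex and its derivatives have bounded operator norms.
\item Strongly convex lattice fields with smooth local interactions, at any fixed condition number.
\item Generalized linear models with a Gaussian prior and an incoherent design.
\end{itemize}

\begin{theorem}[Normalizing constants and coherent samples]\label{thm:main}
For every $\delta>0$, there are $k,C<\infty$ such that the following holds for every $(K,k)$-regular potential $V$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A quantum algorithm estimates $Z$ to relative error $\eps$ using at most
\[
 K^C\,\Bigl(\frac d\eps\Bigr)^\delta\,\frac1\eps
\]
first-order queries.
\item A quantum algorithm prepares the state $\sqrt\pi\in L^2(\R^d)$, up to a global phase and an error $\eps$ in norm, using at most $K^C(d/\eps)^\delta$ first-order queries.
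\end{enumerate}
\end{theorem}

The closest earlier work is that of Childs, Li, Liu, Wang, and Zhang~\cite{CLL22}. Assuming only a condition number $\kappa$, they estimate $Z$ with $\widetilde O(\kappa^{1/2}d^{3/2}/\eps)$ or $\widetilde O((\kappa^{7/6}d^{7/6}+\kappa d^{4/3})/\eps)$ queries, and prepare $\sqrt\pi$ with $\widetilde O(\kappa^{1/2}d)$ queries. We know of no earlier bound below $\sqrt d$ for estimating $Z$, even for Gaussians.

For Gaussians, a first-order query is a matrix--vector product, and the dimension dependence becomes polylogarithmic.

\begin{theorem}[Gaussian guarantee]\label{thm:gaussian}
Let $V(x)=\frac12\ip x{Ax}$ with $I\preceq A\preceq\kappa I$ and $\kappa\ge2$. A quantum algorithm estimates $\log\det A$ to additive error $\eps/2$, and hence $Z$ to relative error $\eps$, using
\[
 O\Bigl(\frac{\sqrt\kappa}\eps\log^3\frac{\kappa d}\eps\Bigr)
\]
queries.
\end{theorem}

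Finally, we check that these problems are classically hard, and that the dependence on $\eps$ in Theorem~\ref{thm:main} is nearly optimal. Parts (ii) and (iii) adapt the constructions of~\cite{GLL20,CLL22} to our class.

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $k\ge1$ and $0<\delta<1/2$. There is $c>0$ such that, for $d\ge1/c$ and $K=c^{-1}\sqrt{\log d}$, estimating $Z$ to relative error $\eps$ requires:
\begin{enumerate}[label=\textup{(\roman*)}]
\item at least $cd$ classical first-order queries, for Gaussians with $\kappa=2$;
\item at least $c\,(d/\eps^2)^{1-\delta}$ classical queries, for $(K,k)$-regular potentials, even if a query returns every derivative of $V$ at the query point;
\item at least $c\,\eps^{-(1-\delta)}$ quantum queries, for $(K,k)$-regular potentials and $\eps\le c$.
\end{enumerate}
\end{theorem}

At constant accuracy, the quantum speedup is therefore exponential for Gaussians. It is superpolynomial for the class of potentials that are $(C_k\sqrt{\log d},k)$-regular for every $k$. By part (ii), access to higher derivatives does not account for it.

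\begin{remark}[Scope]
Theorem~\ref{thm:main} needs higher-order smoothness. It does not cover every potential with only Hessian bounds, as the samplers of~\cite{CCLZ26,Ope26} do, and we leave that case open. All of our results count queries; we do not analyze gate complexity.
\end{remark}

Section~\ref{sec:overview} describes the algorithm and the ideas behind its analysis.

\paragraph{Related work.}
Quantum algorithms for partition functions and volumes combine annealing, quantum walks, and quantum mean estimation; see~\cite{Mon15,HW20,CH23} and the recent works~\cite{CAG26,Zha26}. Local structure has been used to speed up quantum log-concave sampling in a different oracle model~\cite{LWJ26}. On the classical side, sampling under Hessian bounds alone needs more than polylogarithmically many queries~\cite{ZS26}. Conditions similar to ours, stated in an $\ell_\infty$-type norm, appear in analyses of Hamiltonian Monte Carlo~\cite{MV18,LSV18}.

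Jordan's algorithm~\cite{Jor05} saves a factor $d$ by computing gradients from function values. Our separation is of a different kind, since the classical algorithms are given gradients. Over finite fields, quantum matrix--vector queries give no asymptotic speedup for computing a trace exactly~\cite{CHL21}.

The ingredients of our algorithm come from several places. The factorization of an oscillator rotation into three shears is classical, and was used for the quantum Hermite transform in~\cite{JIS25}. Adiabatic preparation of coherent samples goes back to~\cite{AT03}, and the Witten Laplacian was used for quantum sampling in~\cite{LDCL25}. Reading an expectation from the energy shift of a gapped state is the idea of protective measurement~\cite{AV93}. For quantum lattice systems, adiabatic evolution~\cite{GMC16,BDF18} and high-order product formulas~\cite{CS19} are known to depend only weakly on the volume. Our analysis obtains a similar conclusion in the continuum, without assuming locality. Extrapolation in the step size of a product formula was studied in~\cite{RWW24}.

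\paragraph{AI usage.}
This paper was written by an AI system. Its proofs have not been checked by a human reader or a proof assistant.

\section{Preliminaries}\label{sec:prelim}

We write $\norm\cdot$ for the Euclidean norm of a vector and for the $L^2$ norm of a quantum state. Put
\[
 Z_0\deq\int e^{-\norm x^2/2}\,\dd x\,,\qquad L\deq\log(Z/Z_0)\,.
\]
An estimate of $L$ with additive error $\eps/4$ gives $Z$ with relative error $\eps$. Applying \ref{R2} and \ref{R3} to eigenvectors shows that a regular potential satisfies $K^{-1}I\preceq\nabla^2V\preceq KI$. Hence $|L|\le\frac d2\log K$.

\paragraph{Query model.}
A quantum first-order query is the unitary
\[
 |x,z\rangle\mapsto|x,z\oplus(V(x),\nabla V(x))\rangle\,,
\]
where $x$ lies in a finite grid and the answer is rounded. The algorithm chooses the grid and the precision. All operations that do not depend on $V$ are free. A circuit can be inverted or controlled at the same query cost. Our classical lower bounds hold even for exact real answers.

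We use work registers with state space $L^2(\R^d)$. This is only a convenience: the rounded oracle has finitely many possible truth tables, so all states reached by the algorithm lie in one finite-dimensional subspace.

Suppose that a deterministic classical procedure with $q$ queries computes a real function $\Phi$ on a given ball, with an error that tends to zero uniformly as the precision grows. By computing, applying a phase, and uncomputing, we can multiply a state by $e^{\ii\Phi}$ with $2q$ queries, as accurately as we wish on that ball.

We use a standard form of phase estimation~\cite{Kit95}.

\begin{lemma}[Phase estimation]\label{lem:phase}
Let $|\ell|\le B$, where $B\ge1$, and let $\Psi$ be a known unit vector. Suppose that for each $\theta\in[0,1]$ there is a $q$-query circuit $\cU_\theta$ with $\norm{\cU_\theta\Psi-e^{\ii\theta\ell}\Psi}\le\eps/100$. Then $O(q\,\{\eps^{-1}+\log^2(B/\eps)\})$ queries give $\ell$ to additive error $\eps/4$, with probability at least $2/3$.
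\end{lemma}

\begin{proof}
Let $t_j\deq2^j/B$, and let $J$ be the first index with $t_J\ge1/\eps$. For $j\le J$, applying $\cU_{t_j/\lceil t_j\rceil}$ a total of $\lceil t_j\rceil$ times produces $e^{\ii t_j\ell}\Psi$ up to error $3/100$. Thus $O(J-j+1)$ Hadamard tests determine $t_j\ell$ modulo $2\uppi$ to within $1/4$, except with probability $2^{j-J}/6$. Since $|t_0\ell|\le1$ and $t_{j+1}=2t_j$, these estimates successively determine the real numbers $t_j\ell$ to within $1/4$. The cost is $O(q\sum_j(J-j+1)\lceil t_j\rceil)$.
\end{proof}

\paragraph{Product formulas.}
For every $r\ge2$ there are real numbers $a_1,b_1,\dots,a_m,b_m$ such that
\begin{equation}\label{eq:product}
 e^{a_m\mathsf x}e^{b_m\mathsf y}\cdots e^{a_1\mathsf x}e^{b_1\mathsf y}
 =e^{\mathsf x+\mathsf y}+(\text{words of length at least }r+1)\,,
\end{equation}
as formal series in non-commuting variables $\mathsf x,\mathsf y$~\cite{Suz91}. In particular, $\sum_la_l=1$.

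\section{Technical overview}\label{sec:overview}

\subsection{The trace as a phase}

Let $M$ be a symmetric matrix with $\norm M_\op\le1$. The classical estimator $\ip G{MG}$ of $\tr M$ can fluctuate by $\sqrt d$. In contrast, consider the oscillator Hamiltonian $\frac12(\ip y{My}+\ip p{Mp})$, where $p=-\ii\nabla_y$. The Gaussian state
\[
 \varphi(y)\deq\uppi^{-d/4}e^{-\norm y^2/2}
\]
is an exact eigenvector for every $M$, with eigenvalue $\frac12\tr M$. The fluctuations of the position and momentum terms cancel. Evolution under this Hamiltonian is a product of three quadratic phases, and each can be approximated with logarithmically many products with $M$. So we obtain the phase $e^{-\ii\tr M/2}$ at logarithmic cost.

Taking $M$ proportional to $\log A$ gives Theorem~\ref{thm:gaussian}. Taking $M$ proportional to $\nabla^2V(x)$ gives access to the Laplacian of $V$, which we need next.

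\subsection{The normalizing constant as a phase}

Fix a smooth function $\lambda:\R\to[0,1]$ that vanishes outside $[1/8,7/8]$ and equals $1$ on $[3/8,5/8]$. For $s\in\R$ and $\theta\in[0,1]$, define
\begin{equation}\label{eq:path}
\begin{gathered}
 V_s\deq(1-\lambda(s))\,\frac{\norm\cdot^2}2+\lambda(s)\,V\,,\\
 U_s\deq\frac14\norm{\nabla V_s}^2-\frac12\Delta V_s\,,\qquad
 W_s\deq\theta\,\one_{\{s\le1/2\}}\,\partial_sV_s\,.
\end{gathered}
\end{equation}
All three are smooth in $s$. Let $Z_s\deq\int e^{-V_s}$ and $\pi_s\deq e^{-V_s}/Z_s$. As $s$ runs from $0$ to $1$, the law $\pi_s$ moves from the standard Gaussian to $\pi$ and back. The thermodynamic integration identity $\partial_s\log Z_s=-\E_{\pi_s}\partial_sV_s$ gives
\begin{equation}\label{eq:TI}
 \int_0^1\E_{\pi_s}W_s\,\dd s=-\theta L\,,\qquad
 \int_0^1\E_{\pi_s}\partial_sV_s\,\dd s=0\,.
\end{equation}

The Witten Laplacian $-\Delta+U_s$ has ground state $\sqrt{\pi_s}$, with energy zero. Adding $hW_s$ shifts this energy by about $h\,\E_{\pi_s}W_s$. For small $h$, the solution of
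\begin{equation}\label{eq:schrodinger}
 \ii h\,\partial_s\psi=(-\Delta+U_s+hW_s)\,\psi
\end{equation}
should therefore return to $\sqrt{\pi_0}$ at $s=1$, multiplied by approximately $e^{\ii\theta L}$. We discretize \eqref{eq:schrodinger} with the product formula \eqref{eq:product}.

\begin{algorithm}[Adiabatic thermodynamic integration]\label{alg:main}
Fix an order $r\ge2$, a strength $\theta\in[0,1]$, and a step size $h$ such that $1/h$ is an even integer. Start from $\Psi_0\deq\sqrt{\pi_0}\otimes\varphi$, with a classical clock at $s=0$. Perform $h^{-2}$ sweeps. In each sweep, do the following for $l=1,\dots,m$.
\begin{enumerate}
\item \emph{Potential step.} Multiply the first register by $\exp\{-\ii b_lh\,(U_s+hW_s)\}$. The factor containing $\Delta V$ is implemented with the second register, by Lemma~\ref{lem:laplacian}.
\item \emph{Kinetic step.} Apply $e^{\ii a_lh\Delta}$ to the first register, and increase $s$ by $a_lh^2$.
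\end{enumerate}
We denote the resulting circuit by $\cU_{\theta,h}$.
\end{algorithm}

\paragraph{Analysis.}
We want to take $h$ of order $d^{-\delta}$. For such $h$, the state in the middle of the run can be almost orthogonal to $\sqrt{\pi_s}$, since each of $d$ coordinates is perturbed by about $h$. The final phase can also be wrong by about $hd$. We deal with this in three steps.
\begin{itemize}
\item \textbf{Expand the logarithm.} We write the state as $\exp(S_0+hS_1+\dots+h^rS_r)$. Its defect in the evolution equation is the state itself times a function of order $h^{r+1}$. The same form is preserved by each step of the product formula.
\item \textbf{Bound the coefficients.} Every $S_j$ has size $O(d)$, with the same power of $d$ for all $j$. This is where regularity is used. The total error is then $O(d^2h^{r-1})$, which is small once $r$ is large.
\item \textbf{Extrapolate.} At $s=1$, the functions $S_1,\dots,S_r$ are constant in $x$. So the state returns to $\Psi_0$, with a phase that is a polynomial in $h$ whose constant term is $\theta L$. Phases add when circuits are composed. A fixed product of circuits with different step sizes therefore cancels the other terms exactly, without estimating them.
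\end{itemize}

\section{Proof of the Gaussian guarantee}

For a real symmetric matrix $N$, let $\mathsf X(N)$ be multiplication by $e^{-\ii\ip y{Ny}/2}$. Let $\mathsf P(N)\deq\mathcal F^{-1}\mathsf X(N)\mathcal F$, where $\mathcal F$ is the unitary Fourier transform.

\begin{lemma}[Trace phase]\label{lem:trace}
Let $M$ be symmetric with $\norm M_\op\le1$. Let $N_1,N_2$ be symmetric matrices within $\tau$ of $\tan(M/2)$ and $\sin M$, respectively, in operator norm. Then
\[
 \norm{\mathsf X(N_1)\,\mathsf P(N_2)\,\mathsf X(N_1)\,\varphi-e^{-\ii\tr M/2}\,\varphi}\le3\tau d\,.
\]
\end{lemma}

\begin{proof}
First let $\tau=0$. In an eigenbasis of $M$ everything is a tensor product, so we may take $d=1$ and $M=\mu\in[-1,1]$. For $\re z>0$, put $g_z(y)\deq e^{-zy^2/2}$. Since $\mathcal Fg_z=z^{-1/2}g_{1/z}$, we have, with principal square roots,
\[
 \mathsf X(n)\,g_z=g_{z+\ii n}\,,\qquad
 \mathsf P(n)\,g_z=(1+\ii nz)^{-1/2}\,g_{z/(1+\ii nz)}\,.
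\]
The first gate sends $g_1$ to $g_z$ with $z=1+\ii\tan(\mu/2)=e^{\ii\mu/2}/\cos(\mu/2)$. For $n=\sin\mu$ we have $1+\ii nz=e^{\ii\mu}$, so the second gate gives $e^{-\ii\mu/2}g_{\bar z}$. The third gives $e^{-\ii\mu/2}g_1$.

For $\tau>0$, replace the gates one at a time. Each multiplier changes by at most $\tau\norm y^2/2$. In the exact calculation, it acts on a state whose squared modulus is a centered Gaussian density with covariance at most $I/(2\cos^2(1/2))\preceq I$. Under such a density, $(\E\norm y^4)^{1/2}\le2d$. So each replacement costs at most $\tau d$.
\end{proof}

If $N=p(A)$ for a real polynomial $p$, then $\ip y{Ny}$ is computed with $\deg p$ products with $A$. The three states in the proof have uniformly Gaussian tails. By Section~\ref{sec:prelim}, the circuit of Lemma~\ref{lem:trace} can therefore be applied to $\varphi$ with $O(\deg p)$ queries and arbitrarily small additional error.

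\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
Here $L=-\frac12\log\det A$. Put $b\deq\log(2\kappa)+2$ and $M\deq\theta b^{-1}\log A$, so that $e^{-\ii\tr M/2}=e^{\ii\theta L/b}$.

Consider the ellipse with foci $1$ and $\kappa$ that passes through $1/2$. Its Bernstein parameter is at least $1+\kappa^{-1/2}$, and $|\log z|\le b$ inside it. Hence $\tan(\theta\log z/(2b))$ and $\sin(\theta\log z/b)$ are analytic and bounded by $2$ there. A function bounded by $2$ in the ellipse with parameter $\rho$ is within $4\rho^{-n}/(\rho-1)$ of its degree-$n$ Chebyshev truncation on the focal interval~\cite[Theorem~8.2]{Tre19}. So degree $O(\sqrt\kappa\log(\kappa d/\eps))$ makes the error in Lemma~\ref{lem:trace} at most $\eps/(200b)$.

Apply Lemma~\ref{lem:phase} with $\ell=L/b$, $B=d$, and $\eps/b$ in place of $\eps$. It gives $L$ to within $\eps/4$ at the stated cost.
\end{proof}

\begin{lemma}[Laplacian phase]\label{lem:laplacian}
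Let $V$ be $(K,2)$-regular, $|t|\le1/K$, $\rho>0$, and $0<\tau\le1/2$. There is a circuit with $O(\log(d/\tau))$ queries that maps $\psi\otimes\varphi$ to within $\tau\norm\psi$ of $(e^{\ii t\Delta V/2}\psi)\otimes\varphi$, for every $\psi$ supported in $\{\norm x\le\rho\}$.
\end{lemma}

\begin{proof}
Controlled on $x$, apply Lemma~\ref{lem:trace} with $M=-t\nabla^2V(x)$. The Taylor polynomials of $\tan(\cdot/2)$ and $\sin$ of degree $O(\log(d/\tau))$ have error at most $\tau/(6d)$ on $[-1,1]$. A product with $M$ is computed by a finite difference of two gradients. By \ref{R1}, \ref{R2}, and \eqref{eq:norms} below, $\norm{D^3V}_\op\le4K^4\sqrt d$. So the finite difference can be made arbitrarily accurate, uniformly over the class and over bounded arguments. The error is at most $\tau$ for each $x$, and we integrate its square against $|\psi(x)|^2$.
\end{proof}

\section{Proof of the main guarantee}

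In this section, $C$ denotes a constant that may change from line to line. It may depend on $r$ and on the orders of the derivatives and moments involved, but not on $d,K,V,\theta,s$, or $h$. Put
\[
 w(x)\deq K+\sn x\,.
\]
Since $w\ge K\ge2$, constant factors can be absorbed into $K^C$ and $w^C$.

\subsection{Setup and diffusion estimates}

For a unit vector $e$, Jensen's inequality applied to $\E[G\mid\ip Ge]=\ip Ge\,e$ gives $\sqrt{2/\uppi}\,\sn e\le K$. Also, all moments of a norm of a Gaussian vector are comparable, with constants depending only on their orders~\cite[Corollary~3.2]{LT91}. Together with \ref{R1}, this gives
\begin{equation}\label{eq:norms}
 \sn x\le2K\norm x\,,\qquad
 |\ip uv|\le K^2d\,\sn u\sn v\,,\qquad
 (\E\sn G^p)^{1/p}\le CK\,.
\end{equation}

Let $\mathcal H$ be the set of symmetric matrices $H$ such that $\sn{e^{-tH}}\le e^{-t/K}$ for all $t\ge0$, in the induced operator norm. It is closed, it contains $I$, and it is convex by the Lie product formula. So it contains every average of Hessians of $V_s$.

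Let $(H_t)$ be a continuous path in $\mathcal H$, and let $J_{t,t'}$ be the propagator of $\dot y=-H_ty$ from time $t'$ to time $t\ge t'$. It is a limit of products of matrices $e^{-(t_{i+1}-t_i)H_{t_i}}$. Its transpose is the limit of the reversed products. Hence
\begin{equation}\label{eq:propagator}
 \sn{J_{t,t'}}\vee\sn{J_{t,t'}^\T}\le e^{-(t-t')/K}\,.
\end{equation}

Call $g:\R^d\to\R$ a \emph{small tilt} if it is $1$-Lipschitz for the dual norm of $\sn\cdot$. For smooth $g$, this means $\sn{\nabla g}\le1$.

\begin{lemma}[Moment bounds]\label{lem:moments}
Let $p\ge1$ and $s\in\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Langevin diffusion $\dd X_t=-\nabla V_s(X_t)\,\dd t+\sqrt2\,\dd B_t$ with $X_0=x$ satisfies $\E\,w(X_t)^p\le w(x)^C$ for all $t\ge0$.
\item For every small tilt $g$, the law $\mu_g\propto e^{-V_s+g}$ satisfies $\E_{\mu_g}w^p\le K^C$.
\end{enumerate}
\end{lemma}

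\begin{proof}
Mollifications of $g$ are small tilts and converge uniformly, so we may assume that $\nabla g$ is smooth and Lipschitz. Add $\nabla g$ to the drift of $X$; part (i) is the case $g=0$. Let $\dd Y_t=-Y_t\,\dd t+\sqrt2\,\dd B_t$ with $Y_0=0$. The difference $E_t\deq X_t-Y_t$ solves
\[
 \dot E_t=-H_tE_t+\{Y_t-\nabla V_s(Y_t)+\nabla g(X_t)\}\,,
\]
where $H_t\in\mathcal H$ is the average of $\nabla^2V_s$ on the segment from $Y_t$ to $X_t$. By \ref{R2} and \eqref{eq:propagator},
\[
 \sn{X_t}\le\sn{Y_t}+e^{-t/K}\sn{X_0}
 +\int_0^te^{-(t-t')/K}\{(K+1)\sn{Y_{t'}}+1\}\,\dd t'\,.
\]
Each $Y_t$ has the law of $\sigma G$ with $\sigma\le1$. By \eqref{eq:norms},
\[
 (\E\sn{X_t}^p)^{1/p}\le e^{-t/K}(\E\sn{X_0}^p)^{1/p}+CK^3\,.
\]
This proves (i). For (ii), start from the stationary law $\mu_g$, which has all moments, and let $t\to\infty$.
\end{proof}

\subsection{Extensive functions}

Consider a rule that assigns a smooth function $f:\R\times\R^d\to\R$ to each regular potential $V$ and each $\theta\in[0,1]$. We call $f$ \emph{extensive} if, for all $l,n\ge0$, there are $k$ and $C$ such that
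\begin{equation}\label{eq:extensive}
 |\partial_s^lf(s,x)|\le d\,w(x)^C\,,\qquad
 \sn{\partial_s^lD^n\nabla f(s,x)[v_1,\dots,v_n]}\le w(x)^C
\end{equation}
for every $(K,k)$-regular $V$, all $\theta,s,x$, and all directions with $\sn{v_i}\le1$. Here $D$ and $\nabla$ act on $x$. A complex function is extensive if its real and imaginary parts are. The proof will use finitely many of these bounds for each $r$, so a finite $k$ will suffice.

Write $\Gamma(f,g)\deq\sum_j\partial_jf\,\partial_jg$, without complex conjugation. The generator of the Langevin diffusion is $\cL f\deq\Delta f-\Gamma(V_s,f)$.

\begin{lemma}[Closure]\label{lem:closure}
Extensive functions are closed under fixed linear combinations and under $\partial_s$, $\Delta$, and $\Gamma$. The functions $V_s$, $U_s$, and $W_s$ in \eqref{eq:path} are extensive.
\end{lemma}

\begin{proof}
Linear combinations and $\partial_s$ are immediate. For real $f,g$, we have
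\begin{align*}
 \Gamma(f,g)&=\ip{\nabla f}{\nabla g}\,,
 &\nabla\Gamma(f,g)&=D\nabla f[\nabla g]+D\nabla g[\nabla f]\,,\\
 \Delta f&=\E\ip G{D\nabla f[G]}\,,
 &\nabla\Delta f&=\E\,D^2\nabla f[G,G]\,.
\end{align*}
Differentiate these identities and apply \eqref{eq:norms}. The left column has one inner product, which costs one factor of $d$. The right column has none.

The functions $V$ and $\norm\cdot^2/2$ are extensive by \ref{R1}, \ref{R2}, and the normalization at the origin. Hence so are $V_s$, $W_s$, and $U_s=\frac14\Gamma(V_s,V_s)-\frac12\Delta V_s$.
\end{proof}

The class is also closed under inverting $\cL$.

\begin{lemma}[Poisson equation]\label{lem:poisson}
Let $f$ be extensive, and put $\bar f(s)\deq\E_{\pi_s}f(s,\cdot)$. Then $\bar f$ is extensive, and there is an extensive $u$ such that
\[
 -\cL u=f-\bar f\,.
\]
Moreover, $u(s,\cdot)=0$ for every $s$ with $f(s,\cdot)=0$.
\end{lemma}

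\begin{proof}
We may take $f$ real. Let $X_t$ be the diffusion in Lemma~\ref{lem:moments}(i). Its noise is additive, so it is a smooth function of $(s,x)$ for each Brownian path. Put $H_t\deq\nabla^2V_s(X_t)$, with propagator $J_{t,t'}$.

Let $\partial^\alpha$ denote a mixed derivative in $s$ and in spatial directions with $\sn{v_i}\le1$. Call a random vector or matrix $A_t$ \emph{moderate} if, for every $p$,
\[
 (\E\sn{A_t}^p)^{1/p}\le w(x)^C(1+t)^C\,.
\]
Call it \emph{decaying} if the same holds with an extra factor $e^{-t/K}$. By H\"older's inequality, products of moderate factors are moderate, and they are decaying if one factor is. By \eqref{eq:propagator}, both properties are preserved by integration against $J_{t,t'}$ or $J_{t,t'}^\T$ over $t'\in[0,t]$.

\emph{Derivatives of the flow.} We claim that $\partial^\alpha X_t$ is moderate for $|\alpha|\ge1$, and decaying if $\alpha$ contains a spatial derivative. Differentiating the equation for $X$ gives
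\[
 \frac{\dd}{\dd t}\,\partial^\alpha X_t=-H_t\,\partial^\alpha X_t-R_t^\alpha\,,
\]
where $R_t^\alpha$ is a sum of boundedly many terms
\[
 (\partial_s^lD^j\nabla V_s)(X_t)[\partial^{\alpha_1}X_t,\dots,\partial^{\alpha_j}X_t]\,,
 \qquad1\le|\alpha_i|<|\alpha|\,.
\]
Every spatial derivative in $\alpha$ belongs to one of the $\alpha_i$. The initial value $\partial^\alpha X_0$ is $v_1$ if $\alpha$ is a single spatial derivative, and is zero otherwise. The claim follows by induction on $|\alpha|$, using Lemma~\ref{lem:moments}(i) and variation of constants. By the chain rule, all derivatives of $H_t$ and of $\nabla f(s,X_t)$ are moderate.

\emph{Derivatives of the transposed Jacobian.} The matrix $N_t\deq J_{t,0}^\T$ is decaying and solves $\dot N_t=-N_tH_t$ with $N_0=I$. For $|\alpha|\ge1$, variation of constants writes $\partial^\alpha N_t$ as a sum of boundedly many terms
\[
 -\int_0^t(\partial^{\alpha'}N_{t'})\,(\partial^{\alpha''}H_{t'})\,J_{t,t'}^\T\,\dd t'\,,
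 \qquad|\alpha'|<|\alpha|\,.
\]
By induction, every $\partial^\alpha N_t$ is decaying.

\emph{Construction of $u$.} Put $P_tf(s,x)\deq\E f(s,X_t)$. Then $\nabla P_tf=\E[N_t\nabla f(s,X_t)]$. The moment bounds above justify differentiation under the expectation and give
\begin{equation}\label{eq:decay}
 \sn{\partial^\alpha\nabla P_tf(s,x)}\le w(x)^C(1+t)^Ce^{-t/K}\,.
\end{equation}
Define $u(s,x)\deq\int_0^\infty\{P_tf(s,x)-P_tf(s,0)\}\,\dd t$. Integrating \eqref{eq:decay} gives the second bound in \eqref{eq:extensive}. The first follows from \eqref{eq:norms} and $u(s,x)=\int_0^1\ip x{\nabla u(s,\tau x)}\,\dd\tau$.

By \eqref{eq:decay} and the invariance of $\pi_s$, we have $P_tf\to\bar f$ pointwise. The backward equation $\partial_tP_tf=\cL P_tf$ now gives $\cL u=\bar f-f$. Finally, $\bar f=f+\cL u$ is extensive by Lemma~\ref{lem:closure}.
\end{proof}

\subsection{The formal solution}

In this subsection, $h$ is a formal variable. On power series in $h$ whose coefficients are smooth functions of $(s,x)$, define
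\[
 \mathsf A\deq\ii\Delta-h\,\partial_s\,,\qquad
 \mathsf B\deq-\ii\,(U_s+hW_s)\,.
\]
Equation \eqref{eq:schrodinger} reads $(\mathsf A+\mathsf B)\psi=0$. For $S=\sum_jh^jS_j$, let $e^S$ mean $e^{S_0}$ times the formal exponential of $S-S_0$. Write $[S]\deq\sum_{j\le r}h^jS_j$ for the truncation.

\begin{lemma}[Adiabatic expansion]\label{lem:formal}
There is a series
\[
 S=-\frac12V_s+\sum_{j\ge0}h^j\,\{c_j(s)+u_j(s,x)\}
\]
with extensive $c_j,u_j$ such that $(\mathsf A+\mathsf B)e^S=0$. It satisfies $u_0=0$, $u_j(s,\cdot)=0$ for $s\in\{0,\frac12,1\}$, $c_j(0)=0$, and $c_0(1)=\ii\theta L$.
\end{lemma}

\begin{proof}
Write $S=-V_s/2+T$. Then $\Delta S+\Gamma(S,S)=U_s+\cL T+\Gamma(T,T)$, so the equation becomes
\[
 \cL T+\Gamma(T,T)+\ii h\,\partial_sT-\frac{\ii h}2\,\partial_sV_s-hW_s=0\,.
\]
With $u_0=0$, the coefficient of $h^0$ vanishes. The coefficient of $h^{j+1}$ is $\cL u_{j+1}+f_j+\ii c_j'$, where
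\[
 f_0\deq-\frac\ii2\,\partial_sV_s-W_s\,,\qquad
 f_j\deq\ii\,\partial_su_j+\sum_{a=1}^j\Gamma(u_a,u_{j+1-a})\quad(j\ge1)\,.
\]
Define $u_{j+1}$ by applying Lemma~\ref{lem:poisson} to $f_j$, and set $c_j(s)\deq\ii\int_0^s\bar f_j$. Then every coefficient vanishes. By induction, $f_j$, $\bar f_j$, and $u_j$ are extensive.

Let $\mathcal I$ be the open set on which $\lambda$ is locally constant. It contains $1/2$ and the complement of $(0,1)$. By induction, $f_j$ and $u_j$ vanish for $s\in\mathcal I$. In particular, $c_j'$ is supported in $[0,1]$, so $c_j$ is extensive. Finally, $c_0'=\frac12\E_{\pi_s}\partial_sV_s-\ii\,\E_{\pi_s}W_s$, and \eqref{eq:TI} gives $c_0(1)=\ii\theta L$.
\end{proof}

We next follow this exponent through one sweep. A potential step acts by
\begin{equation}\label{eq:potential}
 e^{b_lh\mathsf B}e^\Sigma=e^{\Sigma-\ii b_lh\,(U_s+hW_s)}\,.
\end{equation}
For a kinetic step, let $\Sigma(\tau)$ solve
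\begin{equation}\label{eq:kinetic}
 \partial_\tau\Sigma+h^2\,\partial_s\Sigma-\ii h\,\{\Delta\Sigma+\Gamma(\Sigma,\Sigma)\}=0\,,
\end{equation}
where $\Sigma(0)$ is the current exponent. The new exponent is $\Sigma(a_l)$.

\begin{lemma}[One formal sweep]\label{lem:sweep}
Start from $S$ and perform these two steps for $l=1,\dots,m$. Every exponent that occurs has leading term $S_0=-V_s/2+c_0$, and its other coefficients are polynomials in $\tau$ with extensive coefficients. The last exponent $S^{\rm end}$ satisfies $[S^{\rm end}]=[S]$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:kinetic} gives $\partial_\tau\Sigma_0=0$. It expresses each $\partial_\tau\Sigma_j$ through $\Sigma_0,\dots,\Sigma_{j-1}$, using only the operations in Lemma~\ref{lem:closure}. So it has a unique formal solution, and the first assertion follows by induction.

The same equation says that $\partial_\tau e^\Sigma=h\mathsf Ae^\Sigma$. Hence $e^{\Sigma(\tau)}=e^{\tau h\mathsf A}e^{\Sigma(0)}$. Substituting $\mathsf x=h\mathsf A$ and $\mathsf y=h\mathsf B$ in \eqref{eq:product}, and using Lemma~\ref{lem:formal}, we obtain
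\[
 e^{S^{\rm end}}\equiv e^{h(\mathsf A+\mathsf B)}e^S=e^S\pmod{h^{r+1}}\,.
\]
Divide by $e^{S_0}$ and take formal logarithms.
\end{proof}

\subsection{Local error analysis}

Now let $h\in(0,1)$ be a real number. The function $e^{[\Sigma]}$ need not be square-integrable, so we introduce a cutoff. It is used only in the analysis.

By Lemma~\ref{lem:sweep}, there is a constant $C_1\ge1$ such that every exponent in the sweep satisfies
\begin{equation}\label{eq:tilt}
 \sn{2\nabla\re([\Sigma]-S_0)}\le h\,w^{C_1}
\end{equation}
for $|\tau|\le\max_l|a_l|$. Put $R\deq\frac14h^{-1/C_1}$ and $\Omega_t\deq\{\sn x\le t\}$. We assume $h\le K^{-C}$, with $C$ large enough that $R\ge K$ and $\mu_g(\Omega_R)\ge1/2$ for every small tilt $g$. This is possible by Lemma~\ref{lem:moments}(ii). The choice of $R$ gives
\begin{equation}\label{eq:tail}
 \one_{\Omega_R^{\mathsf c}}\le(w/R)^{C_1(r+1)}\le w^Ch^{r+1}\,.
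\end{equation}

Let $\chi$ be the convolution of $\one_{\Omega_{2R}}$ with a product of one-dimensional smooth probability densities, each a fixed bump rescaled to half-width $1/(2K\sqrt d)$. By \eqref{eq:norms}, this kernel is supported in $\Omega_1$. Therefore
\begin{equation}\label{eq:cutoff}
 \one_{\Omega_R}\le\chi\le\one_{\Omega_{3R}}\,,\qquad
 \norm{\nabla\chi}\le CKd\,\one_{\Omega_R^{\mathsf c}}\,,\qquad
 |\Delta\chi|\le CK^2d^2\,\one_{\Omega_R^{\mathsf c}}\,.
\end{equation}

\begin{lemma}[Weighted norms]\label{lem:weighted}
Let $\Sigma$ be an exponent in the sweep, and fix $s$ and $\tau$. For every $p\ge1$,
\[
 \norm{w^p\,\one_{\Omega_{3R}}\,e^{[\Sigma]}}\le K^C\,\norm{\chi e^{[\Sigma]}}\,.
\]
\end{lemma}

\begin{proof}
On the convex set $\Omega_{3R}$ we have $w\le4R$. By \eqref{eq:tilt}, the function $2\re([\Sigma]-S_0)$ is $1$-Lipschitz there for the dual norm. Extend it to a small tilt $g$ on $\R^d$ by McShane's formula. On $\Omega_{3R}$, the function $|e^{[\Sigma]}|^2$ is a constant multiple of the density of $\mu_g$. Hence the ratio of the two squared norms is at most $\E_{\mu_g}w^{2p}/\mu_g(\Omega_R)\le K^C$.
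\end{proof}

At each point of Algorithm~\ref{alg:main}, define the \emph{comparison state} to be $\chi e^{[\Sigma](s,\cdot)}$. Here $s$ is the current clock and $\Sigma$ is the exponent at the same point of the formal sweep. Since $[S^{\rm end}]=[S]$, this definition is consistent from one sweep to the next.

\begin{lemma}[Local error]\label{lem:local}
There is a constant $C$ for which the following holds. Put $\eta\deq K^Cd^2h^{r+1}$, and suppose that $\eta\le1$. Each step of Algorithm~\ref{alg:main} has an implementation $\mathcal G$ with at most $C\log(d/h)$ queries such that
\[
 \norm{\mathcal G(\psi\otimes\varphi)-\psi^+\otimes\varphi}\le\eta\,\norm\psi\,,
\]
where $\psi$ and $\psi^+$ are the comparison states before and after the step.
\end{lemma}

\begin{proof}
\emph{Potential step.} Since $r\ge2$, the update \eqref{eq:potential} commutes with truncation. So the exact step maps $\psi$ to $\psi^+$. By \ref{R1}, the state $\psi$ is supported in the Euclidean ball of radius $K\sqrt d/h$. The multiplier contains the factor $e^{\ii b_lh\lambda(s)\Delta V/2}$, which we implement by Lemma~\ref{lem:laplacian} with $\tau=h^{r+1}/2$. The lemma applies because $h\le K^{-C}$. The rest of the multiplier is computed from one query.

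\emph{Kinetic step.} This step is exact and makes no queries. For $\tau$ between $0$ and $a_l$, put
\[
 \psi_\tau(x)\deq\chi(x)\exp\{[\Sigma(\tau)](s+\tau h^2,x)\}\,.
\]
This path joins $\psi$ to $\psi^+$. Substituting $[\Sigma]$ into the left side of \eqref{eq:kinetic} leaves $h^{r+1}\varrho$, where $\varrho$ is a polynomial in $(h,\tau)$ with extensive coefficients. In particular, $|\varrho|\le d\,w^C$. The product rule gives
\[
 \partial_\tau\psi_\tau-\ii h\Delta\psi_\tau
 =\bigl\{h^{r+1}\varrho\,\chi-2\ii h\,\Gamma(\chi,[\Sigma])-\ii h\,\Delta\chi\bigr\}\,e^{[\Sigma]}\,.
\]
We have $\norm{\nabla[\Sigma]}\le\sqrt d\,w^C$. By \eqref{eq:tail} and \eqref{eq:cutoff}, the expression in braces is at most $d^2h^{r+1}w^C\one_{\Omega_{3R}}$ in modulus. Lemma~\ref{lem:weighted} now gives
\[
 \norm{\partial_\tau\psi_\tau-\ii h\Delta\psi_\tau}\le\eta_0\,\norm{\psi_\tau}\,,
 \qquad\eta_0\deq K^{C}d^2h^{r+1}\,.
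\]
The functions $\psi_\tau$ are smooth and compactly supported. Thus $\xi_\tau\deq e^{-\ii\tau h\Delta}\psi_\tau$ is differentiable in $L^2$, with $\norm{\partial_\tau\xi_\tau}\le\eta_0\norm{\xi_\tau}$. By Gr\"onwall's inequality,
\[
 \norm{\psi^+-e^{\ii a_lh\Delta}\psi}=\norm{\xi_{a_l}-\xi_0}\le(e^{|a_l|\eta_0}-1)\,\norm\psi\,.
\]
Increasing $C$ in the definition of $\eta$ completes the proof.
\end{proof}

\begin{proposition}[Global error]\label{prop:global}
For every $r\ge2$ there are $k,C$ with the following property. Let $V$ be $(K,k)$-regular and $\theta\in[0,1]$. There is a real polynomial $\Theta$ of degree at most $r$, with $\Theta(0)=\theta L$, such that for every step size $h\le K^{-C}$,
\[
 \norm{\cU_{\theta,h}\Psi_0-e^{\ii\Theta(h)}\Psi_0}\le K^Cd^2h^{r-1}\,.
\]
After half of the sweeps, the state is within $K^Cd^2h^{r-1}$ of $\sqrt\pi\otimes\varphi$, up to a global phase. The circuit makes at most $Ch^{-2}\log(d/h)$ queries.
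\end{proposition}

\begin{proof}
There are $N\deq2mh^{-2}$ steps, which gives the query count. We may assume $N\eta\le1$, since otherwise the error bounds hold trivially for a larger $C$. By Lemma~\ref{lem:local}, each step increases the norm of the comparison state by a factor of at most $1+\eta$. The steps are unitary, so their errors add up to at most $(1+\eta)^N-1\le2N\eta$ times the initial norm.

Divide all comparison states by $\sqrt{Z_0}$. By Lemma~\ref{lem:formal}, the first is $\chi\sqrt{\pi_0}$ and the last is $z\chi\sqrt{\pi_0}$, where $z\deq\exp\sum_{j\le r}c_j(1)h^j$. Comparing norms gives $\bigl||z|-1\bigr|\le2N\eta$. Put
\[
 \Theta(h)\deq\sum_{j\le r}h^j\operatorname{Im}c_j(1)\,,
\]
so that $z/|z|=e^{\ii\Theta(h)}$ and $\Theta(0)=\theta L$. By \eqref{eq:tail} and Lemma~\ref{lem:moments}(ii), we have $\norm{(1-\chi)\sqrt{\pi_s}}\le K^Ch^{r+1}$ for every $s$. The triangle inequality bounds the error by $4N\eta+2K^Ch^{r+1}$, as required.

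After half of the sweeps, $s=1/2$ and the comparison state is $z'\chi\sqrt\pi$ for a complex number $z'$. Comparing norms again shows that $\bigl||z'|-1\bigr|\le K^Cd^2h^{r-1}$. Removing the cutoff proves the second claim.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.2}}

\begin{proof}
Take $r\deq\lceil8/\delta\rceil+1$, and let $1/h$ be a multiple of $2\,(r+1)!$. Then each of $h,2h,\dots,(r+1)h$ is the reciprocal of an even integer. Define
\[
 n_j\deq(-1)^{j-1}\binom{r+1}j\,,\qquad
 \cU_\theta\deq\prod_{j=1}^{r+1}(\cU_{\theta,jh})^{n_j}\,,
\]
where negative powers use the inverse circuit. The $(r+1)$-st finite difference of a polynomial of degree at most $r$ vanishes. Therefore
\[
 \sum_{j=1}^{r+1}n_j\,\Theta(jh)=\Theta(0)=\theta L\,.
\]
There are fewer than $2^{r+1}$ factors, and their errors add. So for $h\le K^{-C}$, Proposition~\ref{prop:global} gives
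\[
 \norm{\cU_\theta\Psi_0-e^{\ii\theta L}\Psi_0}\le K^Cd^2h^{r-1}\,.
\]
We can make this at most $\eps/100$ with
\[
 h^{-2}\le K^C(d^2/\eps)^{2/(r-1)}\le K^C(d/\eps)^{\delta/2}\,.
\]
Then $\cU_\theta$ costs at most $K^C(d/\eps)^{\delta/2}\log(d/\eps)$ queries. Apply Lemma~\ref{lem:phase} with $\ell=L$ and $B=dK$, and absorb the logarithms into $K^C(d/\eps)^{\delta/2}$. This proves (i). For (ii), run the first half of $\cU_{0,h}$ with the same $h$.
\end{proof}

\section{Lower bounds}

We prove Theorem~\ref{thm:lower}. In the classical parts we condition on the random seed of the algorithm, so its queries are functions of the earlier answers.

\subsection{Gaussians}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $\Xi=(G+G^\T)/\sqrt2$, where $G$ is a $d\times d$ matrix of independent standard Gaussians. For $t\in\{0,20\}$, put
\[
 A_t\deq\Bigl(\frac32+\frac td\Bigr)I+\frac\Xi{8\sqrt d}\,.
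\]
With probability $1-o(1)$ we have $\norm\Xi_\op\le3\sqrt d$. On this event, and for $d\ge160$, both matrices lie between $I$ and $2I$, and $\log\det A_{20}\ge\log\det A_0+10$.

Let $f$ be a $1$-Lipschitz extension of $\log$ from $[1,2]$ to $\R$. The map $G\mapsto\tr f(A_0)$ is $(\sqrt2/8)$-Lipschitz, so its variance is at most $1/32$ by the Gaussian Poincar\'e inequality. An estimate of $Z$ with relative error $1/2$ gives $\log\det A_t$ to within $2$. Comparing it with $\E\tr f(A_0)+5$ identifies $t$ with probability at least $2/3-1/32-o(1)$.

We may assume that the queries are orthonormal, by linearity. Given the earlier answers, the compression of $\Xi$ to the orthogonal complement of the earlier queries has the same Gaussian law in the lower dimension. This follows by induction from orthogonal invariance, as in~\cite{SER18}. The next query reveals one column of the compression of $A_t$. Only its diagonal entry depends on $t$, and that entry has law $\mathsf N(\frac32+\frac td,\frac1{32d})$. So each query adds $6400/d$ to the KL divergence between the two transcripts. By Pinsker's inequality, $\Omega(d)$ queries are needed.
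\end{proof}

\subsection{Regular potentials}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii) and (iii)]
Constants here depend on $k$ and $\delta$. Put $b\deq\lceil2(k+1)/\delta\rceil$. For integers $n\le d/b$ and $m\ge1$, group the first $nb$ coordinates into blocks $x^{(1)},\dots,x^{(n)}\in\R^b$. Cut $[1,2]^b$ into $M\deq m^b$ equal cubes. Let $\phi_j$ be a copy of a fixed non-zero smooth bump, with values in $[0,1]$, rescaled to have compact support inside cube $j$.

Let $a\deq c_0m^{-k-1}$, with $c_0\le1/2$ small. The Gaussian density on $[1,2]^b$ lies between two positive constants. So we can choose heights $\alpha_j\in(0,a]$ such that $v\deq\E[1-e^{-\alpha_j\phi_j(G)}]$ does not depend on $j$, and $ca/M\le v\le a/M$. For $\xi\in\{0,1\}^{n\times M}$, define
\[
 V_\xi(x)\deq\frac{\norm x^2}2+\sum_{i,j}\xi_{ij}\,\alpha_j\,\phi_j(x^{(i)})\,,
 \qquad\text{so that}\qquad
 L=\sum_{i=1}^n\log\Bigl(1-v\sum_j\xi_{ij}\Bigr)\,.
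\]
For small $c_0$, the derivatives of orders $2,\dots,k+1$ of the perturbation have operator norm at most $1/2$ in each block. Let $\sn x$ be the largest Euclidean norm of a block, with the unused coordinates as blocks of size one. Then $V_\xi$ is $(C\sqrt{\log d},k)$-regular. All derivatives of $V_\xi$ at a point are determined by at most one bit from each block.

\emph{Classical algorithms.} Take $n\deq\lfloor d/b\rfloor$ and $m\deq\lceil(d/\eps^2)^{1/b}\rceil$, so that $a\ge c\,(d/\eps^2)^{-\delta/2}$. Draw the bits independently, with common mean $1/2$ or $1/2+\rho$, where
\[
 \rho\deq\frac{100\,\eps}{nMv}\asymp\frac\eps{da}\,.
\]
For large $d$ we have $\rho\le1/4$. Changing a bit from $0$ to $1$ lowers $L$ by an amount in $[v,2v]$. Hence the two means of $L$ differ by at least $100\eps$. By the Efron--Stein inequality, both variances are at most $nMv^2\le n/M\le\eps^2$. So an estimate of $Z$ distinguishes the two cases with probability at least $0.65$. Each query adds at most $Cn\rho^2$ to the KL divergence. The number of queries is therefore at least
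\[
 \frac c{n\rho^2}\asymp\frac{da^2}{\eps^2}\ge c\,\Bigl(\frac d{\eps^2}\Bigr)^{1-\delta}\,.
\]

\emph{Quantum algorithms.} Take $n\deq1$ and $m\deq\lceil\eps^{-1/b}\rceil$. Two queries to $\xi$ simulate one query to $V_\xi$. An estimate of $Z$ gives the mean of the $M\ge1/\eps$ bits to within $\eps/(vM)\le C\eps^{1-\delta}$. Estimating the mean of $M$ bits to within a small $\rho$ requires $\Omega(\min\{M,1/\rho\})$ quantum queries~\cite{NW99}. This proves (iii).
\end{proof}

\appendix
\section{Examples of regular potentials}\label{app:examples}

In each example we assume the smoothness and normalization in Definition~\ref{def:regular}, and we check \ref{R1}--\ref{R3}. These conditions are preserved by translations and orthogonal changes of variables.

\paragraph{Laplace integrals.}
Let $V(x)=n\,v(x/\sqrt n)$ with $n\ge d$. Suppose that $\nabla^2v\succeq K^{-1}I$ and $\norm{D^jv}_\op\le K$ for $2\le j\le k+1$. Take $\sn x=\norm x/\sqrt d$. Conditions \ref{R1} and \ref{R3} are immediate. The norm of $D^j\nabla V$ in \ref{R2} is at most $(d/n)^{(j-1)/2}\sup\norm{D^{j+1}v}_\op\le K$. So $V$ is $(K,k)$-regular. This includes the Gaussians of Theorem~\ref{thm:gaussian}, with $K=\kappa$.

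\paragraph{Lattice fields.}
Index the coordinates by $d\ge2$ points of $\mathbb Z^\nu$. Let $V=\sum_iv_i$, where $v_i$ depends only on site $i$ and its neighbors. Suppose that $\nabla^2V\succeq\alpha I$ and that the partial derivatives of each $v_i$ of orders $2,\dots,k+1$ are bounded by $\beta$. Let $D_i$ be the diagonal matrix with entries $e^{-\tau\norm{i-j}_1}$, and take $\sn x=\max_i\norm{D_ix}$.

The Hessian $H$ only couples sites within distance two. For a small constant $\tau>0$, we therefore have $\norm{D_iHD_i^{-1}-H}_\op\le C\beta\tau\le\alpha/2$. Hence $\norm{D_ie^{-tH}D_i^{-1}}_\op\le e^{-\alpha t/2}$, which gives \ref{R3}. Also $\norm x_\infty\le\sn x\le C\norm x_\infty$. Together with locality, this gives \ref{R1} and \ref{R2} with $K=C(\alpha,\beta,\nu,k)\sqrt{\log d}$.

\paragraph{Generalized linear models.}
Let $V(x)=\frac12\norm x^2+\sum_{i=1}^n\phi_i((Ax)_i)$, where $A\in\R^{n\times d}$. Suppose that the rows of $AA^\T$ have $\ell_1$ norm at most $1$, so that $\norm A_\op\le1$. Suppose also that $0\le\phi_i''\le1/2$ and $|\phi_i^{(j)}|\le\beta$ for $3\le j\le k+1$. Take $\sn x=\max\{\norm x/\sqrt d,\norm{Ax}_\infty\}$.

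The Hessian is $H=I+A^\T\Phi A$, with $\Phi$ diagonal and $0\preceq\Phi\preceq I/2$. Since $Ae^{-tH}=e^{-t(I+AA^\T\Phi)}A$, both parts of the norm contract at rate at least $1/2$. The $j$-th derivative of $\nabla V(x)-x$ sends $(v_1,\dots,v_j)$ to $A^\T$ times the entrywise product of $(\phi_i^{(j+1)})_i,Av_1,\dots,Av_j$. This gives \ref{R2}, and $V$ is regular with $K=C(\beta+\sqrt{\log2n})$. For constant $\beta$ and $n$ polynomial in $d$, this is $O(\sqrt{\log d})$.

\begin{thebibliography}{CCLZ26}\small

\bibitem[AT03]{AT03} D.~Aharonov and A.~Ta-Shma. Adiabatic quantum state generation and statistical zero knowledge. In \emph{STOC}, 2003.

\bibitem[AV93]{AV93} Y.~Aharonov and L.~Vaidman. Measurement of the Schr\"odinger wave of a single particle. \emph{Phys. Lett. A}, 178, 1993.

\bibitem[BDF18]{BDF18} S.~Bachmann, W.~De~Roeck, and M.~Fraas. The adiabatic theorem and linear response theory for extended quantum systems. \emph{Comm. Math. Phys.}, 361, 2018.

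\bibitem[CAG26]{CAG26} A.~Cornelissen, S.~Apers, and S.~Gribling. Improved quantum volume estimation with transducers and amortized quantum walks. arXiv:2609.40217, 2026.

\bibitem[CCLZ26]{CCLZ26} F.~Chen, S.~Chewi, J.~Lu, and M.~S. Zhang. Smoothed Picard Hamiltonian Monte Carlo. arXiv:2609.06906, 2026.

\bibitem[CH23]{CH23} A.~Cornelissen and Y.~Hamoudi. A sublinear-time quantum algorithm for approximating partition functions. In \emph{SODA}, 2023.

\bibitem[CHL21]{CHL21} A.~M. Childs, S.-H. Hung, and T.~Li. Quantum query complexity with matrix-vector products. In \emph{ICALP}, 2021.

\bibitem[CLL+22]{CLL22} A.~M. Childs, T.~Li, J.-P. Liu, C.~Wang, and R.~Zhang. Quantum algorithms for sampling log-concave distributions and estimating normalizing constants. In \emph{NeurIPS}, 2022.

\bibitem[CS19]{CS19} A.~M. Childs and Y.~Su. Nearly optimal lattice simulation by product formulas. \emph{Phys. Rev. Lett.}, 123, 2019.

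\bibitem[GLL20]{GLL20} R.~Ge, H.~Lee, and J.~Lu. Estimating normalizing constants for log-concave distributions: algorithms and lower bounds. In \emph{STOC}, 2020.

\bibitem[GMC16]{GMC16} Y.~Ge, A.~Moln\'ar, and J.~I. Cirac. Rapid adiabatic preparation of injective projected entangled pair states and Gibbs states. \emph{Phys. Rev. Lett.}, 116, 2016.

\bibitem[HW20]{HW20} A.~W. Harrow and A.~Y. Wei. Adaptive quantum simulated annealing for Bayesian inference and estimating partition functions. In \emph{SODA}, 2020.

\bibitem[JIS+25]{JIS25} S.~Jain, V.~Iyer, R.~D. Somma, N.~Bao, and S.~P. Jordan. Efficient quantum Hermite transform. Preprint, 2025.

\bibitem[Jor05]{Jor05} S.~P. Jordan. Fast quantum algorithm for numerical gradient estimation. \emph{Phys. Rev. Lett.}, 95, 2005.

\bibitem[Kit95]{Kit95} A.~Yu. Kitaev. Quantum measurements and the Abelian stabilizer problem. arXiv:quant-ph/9511026, 1995.

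\bibitem[LDCL25]{LDCL25} J.~Leng, Z.~Ding, Z.~Chen, and L.~Lin. Operator-level quantum acceleration of non-logconcave sampling. Preprint, 2025.

\bibitem[LSV18]{LSV18} Y.~T. Lee, Z.~Song, and S.~S. Vempala. Algorithmic theory of ODEs and sampling from well-conditioned logconcave densities. Preprint, 2018.

\bibitem[LT91]{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[LWJ26]{LWJ26} C.~Liu, Q.~Wang, and Z.~Ji. Quantum speedups for log-concave sampling from local structure. arXiv:2609.20253, 2026.

\bibitem[Mon15]{Mon15} A.~Montanaro. Quantum speedup of Monte Carlo methods. \emph{Proc. R. Soc. A}, 471, 2015.

\bibitem[MV18]{MV18} O.~Mangoubi and N.~K. Vishnoi. Dimensionally tight bounds for second-order Hamiltonian Monte Carlo. In \emph{NeurIPS}, 2018.

\bibitem[NW99]{NW99} A.~Nayak and F.~Wu. The quantum query complexity of approximating the median and related statistics. In \emph{STOC}, 1999.

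\bibitem[Ope26]{Ope26} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[RWW24]{RWW24} G.~Rendon, J.~Watkins, and N.~Wiebe. Improved accuracy for Trotter simulations using Chebyshev interpolation. \emph{Quantum}, 8, 2024.

\bibitem[SER18]{SER18} M.~Simchowitz, A.~El~Alaoui, and B.~Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. In \emph{STOC}, 2018.

\bibitem[Suz91]{Suz91} M.~Suzuki. General theory of fractal path integrals with applications to many-body theories and statistical physics. \emph{J. Math. Phys.}, 32, 1991.

\bibitem[Tre19]{Tre19} L.~N. Trefethen. \emph{Approximation Theory and Approximation Practice}, extended edition. SIAM, 2019.

\bibitem[Zha26]{Zha26} R.~Zhang. Improved upper and lower bounds for quantum convex-body volume estimation. arXiv:2610.04987, 2026.

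\bibitem[ZS26]{ZS26} H.~Zhou and T.~Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813, 2026.

\end{thebibliography}

\end{document}
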